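\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\addtocounter{section}{-1}

\newcommand{\ZF}{{\sf ZF}}
\newcommand{\DC}{{\sf DC}}
\newcommand{\DMC}{{\sf DMC}}
\newcommand{\CMC}{{\sf CMC}}
\newcommand{\UT}{{\sf UT}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Dn}{{\Downarrow}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inn}{\operatorname{int}}

\begin{document}

\title[Fan spaces and dependent choices]
{Fan spaces, supercontinuous lattices and Urysohn's Lemma:\\ the exact role of dependent choices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Ern\'e, the weak patch spaces of core spaces are the fan spaces, and these are completely regular if the Axiom of Choice holds. We replace that hypothesis with the optimal one: in \ZF, complete regularity of all fan spaces is equivalent to the Principle of Dependent Multiple Choices. The same principle turns out to be equivalent to Urysohn's Lemma and to the Tietze Extension Theorem. The construction behind these results also answers a question of Ern\'e and of Lai and Tholen: all supercontinuous lattices are spatial if and only if the Principle of Dependent Choices holds. Finally, we give a choice-free Hausdorff criterion for core spaces and continuous domains.
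\end{abstract}

\maketitle

\section{Introduction}

Approximation in domain theory rests on interpolation. One interpolation step needs no choice principle, but real-valued functions and points of lattices are built from infinitely many successive steps. We determine how much choice such constructions require. First we fix the terminology, which follows \cite{Ecore} and \cite{CLD}.

Every space carries its {\em specialization order}, in which $x\leq y$ means $x\in\cl\{y\}$. We write $\up Y$ and $\dn Y$ for the upper and the lower set generated by $Y$. In a {\em core space}, each point has a neighborhood base of sets of the form $\up u$. The {\em weak patch space} of a space has the same points and the same quasi-order, and its topology has the base of all sets $U\setminus\up F$ with $U$ open and $F$ finite. A {\em fan space} is a quasi-ordered space in which all sets $\up x$ and $\dn x$ are closed, $\up O$ is open for each open $O$, and each point has a neighborhood base of {\em fans} $\up u\setminus\up F$ with $F$ finite. It is {\em ordered} if its quasi-order is antisymmetric.

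A {\em domain} is an up-complete poset $P$. Its Scott space is denoted by $\Sigma P$, and the weak patch space of $\Sigma P$ is the {\em Lawson space} $\Lambda P$. In a complete lattice, $z\lhd x$ means that $z\in\dn Y$ whenever $x\leq\bigvee Y$. The lattice is {\em supercontinuous} if each $x$ is the join of all $z\lhd x$. This is the choice-free form of complete distributivity, and such lattices are continuous frames. A frame is {\em spatial} if it is isomorphic to a topology or, equivalently, if its completely prime filters separate its elements.

We use the following choice-free results of Ern\'e \cite{Ecore}. An expanded version of that paper is \cite{Eww}; all numbers refer to \cite{Ecore}.
\begin{itemize}
\item[(E1)] The fan spaces are exactly the weak patch spaces of core spaces. They are regular and uniformizable, and the ordered ones are Hausdorff (Theorems 3 and 4).
\item[(E2)] A domain $P$ is continuous iff $\Sigma P$ is a core space. The Scott spaces of continuous domains are the sober core spaces, and their category is dual to that of supercontinuous spatial frames (Corollary 2).
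\end{itemize}
Assuming the Axiom of Choice, Theorem 4 and Corollary 4 of \cite{Ecore} add that fan spaces are completely regular and even {\em completely regularly quasi-ordered}. The latter means that the quasi-order is closed and that for each neighborhood $O$ of a point $x$ there are continuous maps $f,g$ into $[0,1]$, with $f$ isotone and $g$ antitone, such that $f(x)=g(x)=1$ and $\min(f,g)$ vanishes outside $O$. After Corollary 2, Ern\'e asks whether supercontinuous frames can be proved spatial without choice. Lai and Tholen \cite[Section 3]{LT} raise the dual question.

A {\em serial set} is a nonempty set $A$ with a relation $\to$ such that each $a\in A$ has a {\em successor}, that is, an element $a'$ with $a\to a'$. A {\em path} is an infinite sequence $a_0\to a_1\to\cdots$. A {\em multipath} is a sequence of nonempty finite sets $F_n\subseteq A$ such that each element of $F_n$ has a successor in $F_{n+1}$. The relevant principles are:
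\begin{itemize}
\item[--] \DC\ ({\em Dependent Choices}): every serial set has a path;
\item[--] \DMC\ ({\em Dependent Multiple Choices}): every serial set has a multipath;
\item[--] \CMC\ ({\em Countable Multiple Choices}): for every sequence of nonempty sets $A_n$ there is a sequence of nonempty finite sets $F_n\subseteq A_n$;
\item[--] \UT\ ({\em Ultrafilter Theorem}): every proper filter of sets extends to an ultrafilter.
\end{itemize}

It has long been known that some choice is needed to produce real-valued functions. L\"auchli \cite{La} found a permutation model containing an ordered continuum on which all continuous real functions are constant; see also \cite{Br} and \cite{GT}. Tachtsis \cite{Ta} showed that Urysohn's Lemma does not follow even from Countable Choice. In the positive direction, Blass \cite{Bl} derived Urysohn's Lemma from \DMC, a principle that is equivalent to the Baire Category Theorem for compact Hausdorff spaces (Fossy and Morillon \cite{FM}). As far as we know, the converse of Blass's implication has remained open, as has the question whether Urysohn's Lemma implies the Tietze Extension Theorem; see \cite{HKRR} and \cite{HR} for background.

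In Section \ref{scales}, we adapt Blass's argument to fan spaces. Section \ref{words} associates a supercontinuous lattice with any serial set. In Section \ref{functions}, we show that any nonconstant Lawson continuous real function on that lattice yields a multipath. This gives our main result, Theorem \ref{fan}: {\em the complete regularity statements in Ern\'e's Theorem 4 and Corollary 4 are equivalent to \DMC}. In Section \ref{urysohn}, a second construction leads to the conclusion that {\em Urysohn's Lemma itself is equivalent to \DMC}. Section \ref{points} shows that {\em the word `spatial' may be deleted from {\rm (E2)} if and only if \DC\ holds}. The last section concerns the choice-free part of the theory, namely the stability hypothesis in \cite[Theorem 5]{Ecore}.

We work in \ZF. Compactness refers to open covers, and uniformities are given by entourages. We freely use finitely many choices, the compactness of $[0,1]$, the tube lemma and the compactness of finite products of compact spaces, all of which are available in \ZF.

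\section{Multipaths and scales}
\label{scales}

Call a set {\em $\sigma$-finite} if it is the union of a sequence of finite sets.

\begin{lemma}
\label{multi}
Let $A$ be a serial set.
\begin{itemize}
\item[{\rm (1)}] If $A$ has a nonempty $\sigma$-finite subset $B$ such that each element of $B$ has a successor in $B$, then $A$ has a multipath.
\item[{\rm (2)}] Under \DMC, for each $a\in A$ there is a multipath with $F_0=\{a\}$ in which each element of $F_{n+1}$ is a successor of an element of $F_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $B$ as the union of an increasing sequence of nonempty finite sets $B_m$. Put $F_0=B_0$, and let $F_{n+1}$ be the first $B_m$ that contains a successor of each element of $F_n$.

(2) The finite sequences $a=a_0\to\dots\to a_m$ form a serial set under extension by one term. Take a multipath $(G_n)$ in it and some $p\in G_0$. Put $H_0=\{p\}$, and let $H_{n+1}$ consist of those members of $G_{n+1}$ which extend a member of $H_n$ by one term. Then let $F_n$ be the set of all terms with index $n$ of members of $H_n$.
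\end{proof}

The next lemma is essentially Blass's proof of Urysohn's Lemma \cite{Bl}.

\begin{lemma}
\label{scale}
Assume \DMC. Let $\Subset$ be a relation between subsets of a space such that $B\Subset C$ implies $\cl B\subseteq\inn C$ and $B\Subset D\Subset C$ for some $D$. Then for $B\Subset C$ there is a continuous map $f$ into $[0,1]$ that equals $1$ on $B$ and $0$ outside $C$. If the space is quasi-ordered and $\Subset$ relates only upper sets, then $f$ may be taken isotone.
\end{lemma}

\begin{proof}
A {\em scale of order $n$} is a family of sets $C_r$, indexed by the multiples $r$ of $2^{-n}$ in $[0,1]$, with $C_0=B$, $C_1=C$ and $C_r\Subset C_s$ for consecutive indices $r<s$. Each scale extends to a scale of the next order. Apply Lemma \ref{multi}\,(2), starting from the scale of order $0$. For a dyadic $r$, the finite set of all $r$-th terms of members of $F_n$ is the same for all $n$ such that $2^nr$ is an integer. Let $B_r$ be its union. Since closure commutes with finite unions, $r<s$ implies $\cl B_r\subseteq\inn B_s$. Put $f(x)=\sup(\{0\}\cup\{1-r:x\in B_r\})$. For $0<t<1$ we have
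$$
\{f>t\}=\bigcup_{1-r>t}\inn B_r \quad\mbox{and}\quad \{f\geq t\}=\bigcap_{1-r<t}\cl B_r,
$$
so $f$ is continuous. It is isotone if all $B_r$ are upper sets.
\end{proof}

\begin{proposition}
\label{suff}
\DMC\ implies the following statements.
\begin{itemize}
\item[{\rm (1)}] Every fan space is completely regularly quasi-ordered.
\item[{\rm (2)}] Every uniformizable space is completely regular.
\item[{\rm (3)}] {\rm (Urysohn's Lemma)} For disjoint closed sets in a normal space, there is a continuous map into $[0,1]$ that is $0$ on the first and $1$ on the second.
\item[{\rm (4)}] {\rm (Tietze Extension Theorem)} Every continuous map from a closed subset of a normal space into $[-1,1]$ has a continuous extension to the whole space with values in $[-1,1]$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By (E1), the given space $T$ is the weak patch space of a core space $S$. Put $\up x\Subset\up u$ if $x\in\inn_S\up u$. In that case, $\up x$ is $T$-closed and contained in $\inn_S\up u$, and there is a $v\in\inn_S\up u$ with $x\in\inn_S\up v$. So Lemma \ref{scale} applies. Consequently, for each $S$-open $U$ and each $x\in U$, there is an isotone continuous $f_{x,U}:T\to[0,1]$ that is $1$ at $x$ and $0$ outside $U$. The case $U=S\setminus\dn y$ shows that the quasi-order is closed. For a basic neighborhood $U\setminus\up F$ of $x$, take
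$$
f=f_{x,U}\quad\mbox{and}\quad g=1-\max\,(\{0\}\cup\{f_{v,\,S\setminus\dn x}:v\in F\}).
$$

(2) Apply Lemma \ref{scale}, where $B\Subset C$ means $E[B]\subseteq C$ for some entourage $E$.

(3) Apply Lemma \ref{scale}, where $B\Subset C$ means $\cl B\subseteq\inn C$.

(4) Let $g$ be the given map, defined on the closed set $C$. Consider the pairs $(n,h)$ in which $h$ is a continuous real function on the whole space with $|g-h|\leq(2/3)^n$ on $C$. Put $(n,h)\to(n+1,h')$ if $|h'-h|\leq\frac13(2/3)^n$. By (3), applied to the subsets of $C$ on which $g-h\geq\frac13(2/3)^n$ and $g-h\leq-\frac13(2/3)^n$, this is a serial set. Take a multipath as in Lemma \ref{multi}\,(2), starting from $(0,0)$, and let $h_n$ be the pointwise maximum of the functions occurring in $F_n$. Then $|g-h_n|\leq(2/3)^n$ on $C$, and $|h_{n+1}-h_n|\leq\frac13(2/3)^n$ everywhere. The uniform limit of the $h_n$ is the required extension.
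\end{proof}

\section{The word lattice of a serial set}
\label{words}

Fix a serial set $A$. A {\em word} is a finite sequence $(a_1,k_1)\dots(a_n,k_n)$ of {\em letters} from $A\times\omega$ with $a_1\to\dots\to a_n$. The set $W$ of all words includes the empty word $\varepsilon$. A word {\em extends} each of its initial segments, itself included. An element $a\in A$ is {\em admissible} for a word $u$ if $u(a,0)$ is a word. In that case, the words extending some $u(a,k)$, $k\in\omega$, form the {\em branch} $u[a]$ of $u$. Every word has at least one branch.

We say $v$ lies {\em left} of $w$ if there are $u$, $a$ and $j<k$ such that $v$ extends $u(a,j)$ and $w$ extends $u(a,k)$. We write $v\prec w$ if $v$ properly extends $w$ or lies left of $w$. This is the Kleene--Brouwer order belonging to a partially ordered alphabet. It is transitive and irreflexive, since it becomes the lexicographic order when each word is terminated by a new greatest letter. For $Y\subseteq W$ and $w\in W$, put
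$$
\Dn Y=\{v\in W: v\prec y\mbox{ for some }y\in Y\},\qquad \Dn w=\Dn\{w\}.
$$
If $v$ extends $u(a,j)$, then $v\prec u(a,j+1)\prec u$. If $v$ lies left of $u$, then $v\prec u(a,0)\prec u$ for each admissible $a$. Hence
\begin{equation}
\label{union}
\Dn u=\bigcup\,\{\Dn u(a,k): a\mbox{ admissible for }u,\ k\in\omega\}.
\end{equation}
In particular, $\prec$ has the interpolation property, and $\Dn\Dn Y=\Dn Y$.

A set $Y\subseteq W$ is {\em rounded} if $Y=\Dn Y$. The rounded sets form a complete lattice $L$ in which joins are unions. Its bottom is $\emptyset$ and its top is $\Dn\varepsilon\neq\emptyset$. (Obtaining lattices from idempotent relations in this way goes back to Raney \cite{Ra}.) We call $L$ the {\em word lattice} of $A$, and
$$
X=\{\Dn F: F\subseteq W\mbox{ finite}\}
$$
its {\em finite part}. For a word $u$, let $\ell(u)$ be the set of all words left of $u$, and put $b(u)=\Dn\ell(u)$.

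\begin{lemma}
\label{bottom}
For each word $u$, the following hold.
\begin{itemize}
\item[{\rm (1)}] $b(\varepsilon)=\emptyset$, $\ b(u(a,0))=b(u)$ and $b(u(a,k+1))=\Dn u(a,k)$ for admissible $a$. In particular, $b(u)\in X$.
\item[{\rm (2)}] If $w$ extends $u$, then $b(u)\subseteq b(w)\subseteq\Dn w$.
\item[{\rm (3)}] If $w$ and $w'$ lie in different branches of $u$, then every rounded subset of $\Dn w\cap\Dn w'$ is contained in $b(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $\ell(\varepsilon)=\emptyset$, $\ell(u(a,0))=\ell(u)$ and $\ell(u(a,k+1))=\{u(a,k)\}\cup\Dn u(a,k)$.

(2) This follows from $\ell(u)\subseteq\ell(w)\subseteq\Dn w$.

(3) Let $v\prec w$ and $v\prec w'$. If $v$ extended $u$, it would lie in the same branch of $u$ as $w$, and also in the same branch as $w'$. So $v$ does not extend $u$, and then $v\prec w$ forces $v\in\ell(u)$. Finally, a rounded $Y\subseteq\ell(u)$ satisfies $Y=\Dn Y\subseteq b(u)$.
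\end{proof}

From now on, $L$ carries the Lawson topology and $X$ the induced topology. Put
$$
U_w=\{Y\in L:w\in Y\},\qquad V_w=\{Y\in L:\Dn w\not\subseteq Y\}.
$$

\begin{lemma}
\label{lattice}
The word lattice and its finite part have the following properties.
\begin{itemize}
\item[{\rm (1)}] $L$ is supercontinuous, and the sets $U_w$ and $V_w$ form a subbase of $\Lambda L$.
\item[{\rm (2)}] $\Lambda L$ and $X$, ordered by inclusion, are ordered fan spaces.
\item[{\rm (3)}] Each directed subset of $L$ converges to its union, and $X$ is dense in $\Lambda L$.
\item[{\rm (4)}] Binary union is continuous on $\Lambda L$, and hence on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Each $Y\in L$ is the union of the sets $\Dn w$ with $w\in Y$, and these satisfy $\Dn w\lhd Y$. The sets $U_w$ are Scott open. Moreover, $Y$ is the directed union of the sets $\Dn F$ with $F\subseteq Y$ finite. So for each Scott open $O$ containing $Y$, there is a finite $F$ with
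\begin{equation}
\label{core}
Y\in\bigcap_{w\in F}U_w\subseteq\up(\Dn F)\subseteq O,
\end{equation}
where the empty intersection is $L$. Thus the $U_w$ generate the Scott topology. The $V_w$ generate the weak lower topology, because $L\setminus\up(\Dn E)=\bigcup_{w\in E}V_w$ for all $E\subseteq W$.

(2) By \eqref{core}, both $\Sigma L$ and its subspace $X$ are core spaces whose specialization order is inclusion. Since all $\Dn w$ belong to $X$, the weak patch topology of that subspace is generated by the traces of the $U_w$ and $V_w$. Now apply (E1).

(3) If the union lies in $U_w$, the members eventually do. If it lies in $V_w$, all members do. Density follows from the proof of (1).

(4) The preimage of $U_w$ is $(U_w\times L)\cup(L\times U_w)$. Suppose $Y\cup Y'\in V_w$, and pick $v\prec w$ with $v\notin Y\cup Y'$ and then $v'$ with $v\prec v'\prec w$. The set $V_{v'}\times V_{v'}$ is a neighborhood of $(Y,Y')$. No member of $V_{v'}$ contains $v'$, so this neighborhood is mapped into $V_w$.
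\end{proof}

The branches of $u$ accumulate at $b(u)$, much as the successors of a node do in the tree spaces of \cite{FM}.

\begin{lemma}
\label{shrink}
Let $N$ be a neighborhood of $b(u)$. For all but finitely many admissible $a$, the set $N$ contains $b(w)$ and $\Dn w$ for every $w\in u[a]$.
\end{lemma}

\begin{proof}
It suffices to treat subbasic sets. For $N=U_v$, Lemma \ref{bottom}\,(2) shows that there is no exceptional $a$. Let $N=V_v$. As $V_v$ is a lower set, we need only consider the sets $\Dn w$. If $\Dn w$ and $\Dn w'$ were outside $V_v$ for words $w,w'$ in different branches of $u$, then Lemma \ref{bottom}\,(3) would give $\Dn v\subseteq b(u)$, contrary to $b(u)\in V_v$. So at most one $a$ is exceptional.
\end{proof}

For $n\geq1$, let $W_n$ be the set of all words of length at most $n$ whose letters $(a,k)$ satisfy $k\leq n$. Let $K_n$ be the set of all unions of $n$ (not necessarily distinct) sets of the form $b(w)$ or $\Dn w$ with $w\in W_n$. The sets $K_n$ increase, and their union is $X$.

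\begin{lemma}
\label{compact}
Each $K_n$ is compact. Thus, $X$ is $\sigma$-compact.
\end{lemma}

\begin{proof}
For $u\in W_n$, let $P(u)$ consist of all $b(w)$ and $\Dn w$ such that $w\in W_n$ extends $u$. We prove by downward induction on the length of $u$ that $P(u)$ is compact. If the length is $n$, then $P(u)$ is finite. Otherwise, $P(u)$ is the union of $\{b(u),\Dn u\}$ and the compact sets $\bigcup_{k\leq n}P(u(a,k))$ with $a$ admissible. By Lemma \ref{shrink}, each neighborhood of $b(u)$ contains all but finitely many of these sets, so $P(u)$ is compact. By Lemma \ref{lattice}\,(4), $K_n$ is a continuous image of $P(\varepsilon)^n$.
\end{proof}

\section{Complete regularity of fan spaces}
\label{functions}

\begin{proposition}
\label{extract}
If there is a nonconstant continuous real function on the finite part $X$ of the word lattice of $A$, then $A$ has a multipath.
\end{proposition}

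\begin{proof}
Let $f$ be such a function. Call a word $u$ {\em active} if
$$
f(Y\cup\Dn u)\neq f(Y\cup b(u))\quad\mbox{for some }Y\in X.
$$

(a) {\em Some word is active.} Suppose not. By Lemma \ref{bottom}\,(1), $b(w)$ is either empty or of the form $\Dn w'$, where the sum $\sum_i(k_i+1)$, taken over all letters, is smaller for $w'$ than for $w$. Induction on that sum gives $f(Y\cup\Dn w)=f(Y)$ for all $Y\in X$ and $w\in W$. Hence $f(\Dn F)=f(\emptyset)$ for all finite $F$, a contradiction.

(b) {\em If $u$ is active, then so is some $u(a,k)$.} Suppose no $u(a,k)$ is active. Lemma \ref{bottom}\,(1) and induction on $k$ give
$$
f(Y\cup\Dn u(a,k))=f(Y\cup b(u))
$$
for all $Y\in X$, all admissible $a$ and all $k$. Applying this repeatedly, with $Y$ enlarged at each step, we get
$$
f(Y\cup b(u)\cup\Dn E)=f(Y\cup b(u))
$$
for every finite set $E$ of words of the form $u(a,k)$. By \eqref{union}, the arguments on the left form a directed set with union $Y\cup\Dn u$. By Lemma \ref{lattice}\,(3) and continuity, $f(Y\cup\Dn u)=f(Y\cup b(u))$. So $u$ is not active.

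(c) {\em The set of active words is $\sigma$-finite.} It is the union of the sets
$$
M_n=\{w\in W_n: |f(Y\cup\Dn w)-f(Y\cup b(w))|\geq 1/n\mbox{ for some }Y\in K_n\}.
$$
Assume some $M_n$ is infinite. Take $u\in W_n$ of maximal length such that infinitely many members of $M_n$ extend $u$. By maximality and the bound $k\leq n$, each branch of $u$ contains only finitely many members of $M_n$. Hence, infinitely many branches of $u$ meet $M_n$.

The function $(Y,Y')\mapsto f(Y\cup Y')-f(Y\cup b(u))$ is continuous on $K_n\times X$ and vanishes on $K_n\times\{b(u)\}$. By Lemma \ref{compact} and the tube lemma, there is a neighborhood $N$ of $b(u)$ such that its absolute value is less than $1/(2n)$ on $K_n\times N$. If $b(w)$ and $\Dn w$ both lie in $N$, it follows that $w\notin M_n$. By Lemma \ref{shrink}, only finitely many branches of $u$ meet $M_n$, a contradiction.

Now let $B$ be the set of all $a\in A$ such that some active word ends with a letter $(a,k)$. By (a) and (b), $B$ is nonempty and each of its elements has a successor in $B$. By (c), $B$ is $\sigma$-finite. So Lemma \ref{multi}\,(1) applies.
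\end{proof}

\begin{theorem}
\label{fan}
In \ZF, the following statements are equivalent:
\begin{itemize}
\item[{\rm (1)}] \DMC.
\item[{\rm (2)}] Every fan space is completely regularly quasi-ordered.
\item[{\rm (3)}] Every fan space is completely regular.
\item[{\rm (4)}] Every uniformizable space is completely regular.
\item[{\rm (5)}] The Lawson space of every continuous domain is completely regular.
\item[{\rm (6)}] The Lawson space of every supercontinuous lattice with more than one element admits a nonconstant continuous real function.
\item[{\rm (7)}] Every $\sigma$-compact ordered fan space with more than one point admits a nonconstant continuous real function.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{suff}, (1) implies (2) and (4). Each of these implies (3), the latter by (E1). The implications (3)$\,\Rightarrow\,$(5)$\,\Rightarrow\,$(6) and (3)$\,\Rightarrow\,$(7) follow from (E1) and (E2), since ordered fan spaces are Hausdorff.

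Let $A$ be any serial set. By Lemmas \ref{lattice} and \ref{compact}, each of (6) and (7) provides a nonconstant continuous real function on $X$; in the case of (6), we use that $X$ is dense in $\Lambda L$. By Proposition \ref{extract}, $A$ has a multipath. This proves (1).
\end{proof}

\begin{corollary}
\label{comp}
In \ZF\,+\,\UT, all compact Hausdorff spaces are completely regular iff \DC\ holds.
\end{corollary}

\begin{proof}
Compact Hausdorff spaces are normal in \ZF, so \DC\ suffices by Proposition \ref{suff}. For the converse, recall that \UT\ implies Alexander's Subbase Theorem and choice for families of nonempty finite sets \cite{HR}. Let $L$ be the word lattice of a serial set $A$, covered by sets $U_w$ ($w\in E$) and $V_v$ ($v\in E'$). The element $\Dn E'$ lies in none of these $V_v$. Hence $w\prec v$ for some $w\in E$ and $v\in E'$, and then $U_w\cup V_v=L$. Thus $\Lambda L$ is compact, and so completely regular. Proposition \ref{extract} gives a multipath, and choice from finite sets gives a path.
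\end{proof}

\section{Urysohn's Lemma}
\label{urysohn}

To apply Urysohn's Lemma to $X$, we need $X$ to be normal. Since $X$ is regular and $\sigma$-compact, \CMC\ is enough for that. So we first derive \CMC\ from Urysohn's Lemma.

A {\em transversal} of a family of sets is a set that meets each member. The following fact is a standard sunflower argument.

\begin{lemma}
\label{trans}
If a nonempty family $\mathcal H$ of finite sets has a finite transversal, then the union of all its transversals of least cardinality is nonempty and finite.
\end{lemma}

\begin{proof}
The least cardinality $m$ is positive. Assume there are infinitely many transversals of cardinality $m$. Let $E$ be a set of largest cardinality that is contained in infinitely many of them. Then $|E|<m$, so $E$ is disjoint from some $H\in\mathcal H$. Each transversal meets the finite set $H$. Hence, for some $h\in H$, the set $E\cup\{h\}$ is still contained in infinitely many transversals of cardinality $m$, a contradiction.
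\end{proof}

Let $(A_n)_{n\in\omega}$ be a sequence of infinite sets. A {\em dyadic interval of level $n$} is an interval $e=[p,q]\subseteq[0,1]$ with $p=i2^{-n}$ and $q=(i+1)2^{-n}$ for an integer $i$. For such an $e$ and a finite $F\subseteq A_n$, put
\begin{align*}
I_e&=\{(e,z): z\subseteq A_n\mbox{ is nonempty and finite}\},\\
I_e(p,F)&=\{(e,z)\in I_e: z\cap F=\emptyset\},\\
I_e(q,F)&=\{(e,z)\in I_e: F\subseteq z\}.
\end{align*}
The last two sets decrease as $F$ increases, and they are disjoint if $F\neq\emptyset$. Let $Z$ be the disjoint union of $[0,1]$ and all $I_e$. Declare $O\subseteq Z$ open if each $x\in O\cap[0,1]$ satisfies two conditions:
\begin{itemize}
\item[(o1)] for some $\delta>0$, the set $O$ contains $(x-\delta,x+\delta)\cap[0,1]$ and all $I_e$ with $e\subseteq(x-\delta,x+\delta)$;
\item[(o2)] for each dyadic interval $e$ with endpoint $x$, the set $O$ contains some $I_e(x,F)$.
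\end{itemize}
This defines a topology in which all points outside $[0,1]$ are isolated. By (o1), the traces of open sets on $[0,1]$ are open in the Euclidean topology, so $[0,1]$ is compact in $Z$.

\begin{lemma}
\label{normal}
$Z$ is a normal T$_1$-space.
\end{lemma}

\begin{proof}
Points of $[0,1]$ are clearly closed. For the complement of a point $(e,z)$ with $e=[p,q]$ of level $n$, condition (o1) holds with a small $\delta$. Condition (o2) for $e$ holds with $F=z$ at $p$, and with $F=\{a\}$ at $q$, where $a\in A_n\setminus z$. So $Z$ is T$_1$.

We show that $Z$ is regular. Only points $x\in[0,1]$ need attention. Let $O$ be an open neighborhood of $x$, and let $\delta$ be as in (o1). Take dyadic rationals $s,t$ with $x-\delta<s<x<t<x+\delta$. Call a dyadic interval $e$ {\em crossing} if it has an endpoint $y_e\in(s,t)$ but is not contained in $[s,t]$. Its other endpoint then lies outside $[s,t]$. If $s$ and $t$ are multiples of $2^{-m}$, all crossing intervals have level less than $m$, so there are only finitely many. For each of them, use (o2) at $y_e$ to pick a nonempty $F_e$ with $I_e(y_e,F_e)\subseteq O$. The set
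$$
N=\big((s,t)\cap[0,1]\big)\ \cup\bigcup_{e\subseteq[s,t]}I_e\ \cup\bigcup_{e\ {\rm crossing}}I_e(y_e,F_e)
$$
satisfies (o1) and (o2), so it is an open neighborhood of $x$. The set $N'=N\cup([s,t]\cap[0,1])$ is contained in $O$, and we claim that it is closed. Let $x'\in[0,1]\setminus[s,t]$. Any interval around $x'$ that is disjoint from $[s,t]$ verifies (o1) for $Z\setminus N'$. Let $e$ have the endpoint $x'$. If $e$ is not crossing, then $I_e$ is disjoint from $N'$. If $e$ is crossing, then $I_e(x',F_e)$ is disjoint from $N'$. So (o2) holds as well.

Now let $C$ and $D$ be disjoint closed sets. The open sets whose closure misses $D$ cover the compact set $C\cap[0,1]$, so a single such set $U$ contains it. The set $U\cup C$ is open, since $C\setminus U$ consists of isolated points. Its closure $\cl U\cup C$ misses $D$. Hence $Z$ is normal.
\end{proof}

\begin{proposition}
\label{cmc}
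If there is a continuous $f:Z\to\mathbb R$ with $f(0)\neq f(1)$, then there is a sequence of nonempty finite sets $F_n\subseteq A_n$.
\end{proposition}

\begin{proof}
We may assume $f(0)<f(1)$. For each $n$, let $e=[p,q]$ be the leftmost dyadic interval of level $n$ with $f(p)<f(q)$. Put
$$
c=\tfrac12(f(p)+f(q))\quad\mbox{and}\quad \mathcal H_n=\{z:(e,z)\in I_e,\ f(e,z)>c\}.
$$
By (o2) at $q$, the family $\mathcal H_n$ is nonempty. By (o2) at $p$, there is a finite $G\subseteq A_n$ such that $f<c$ on $I_e(p,G)$, and this $G$ is a transversal of $\mathcal H_n$. Let $F_n$ be the union of all transversals of $\mathcal H_n$ of least cardinality. This definition involves no choice, and by Lemma \ref{trans}, $F_n$ is a nonempty finite subset of $A_n$.
\end{proof}

The remaining step is the classical argument for regular Lindel\"of spaces.

\begin{lemma}
\label{sigma}
Under \CMC, every regular $\sigma$-compact space is normal.
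\end{lemma}

\begin{proof}
Let the space be the union of a sequence of compact sets $K_n$, and let $C,D$ be disjoint closed sets. For each $n$, there is a pair $(G,H)$ of open sets with
$$
C\cap K_n\subseteq G,\quad D\cap K_n\subseteq H,\quad D\cap\cl G=\emptyset=C\cap\cl H.
$$
Such pairs are closed under finite componentwise unions. So \CMC\ provides a sequence of them, say $(G_n,H_n)$. The open sets $\bigcup_n(G_n\setminus\bigcup_{i\leq n}\cl H_i)$ and $\bigcup_n(H_n\setminus\bigcup_{i\leq n}\cl G_i)$ separate $C$ and $D$.
\end{proof}

\begin{theorem}
\label{ul}
In \ZF, each of the following statements is equivalent to \DMC, and so to each statement in Theorem \ref{fan}:
\begin{itemize}
\item[{\rm (1)}] The Tietze Extension Theorem.
\item[{\rm (2)}] Urysohn's Lemma.
\item[{\rm (3)}] Any two distinct points of a normal T$_1$-space are separated by a continuous real function.
\end{itemize}
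\end{theorem}

\begin{proof}
\DMC\ implies (1) by Proposition \ref{suff}, and (1)$\,\Rightarrow\,$(2)$\,\Rightarrow\,$(3) is clear. Assume (3). Given a sequence of nonempty sets $A_n$, form $Z$ from the infinite sets $A_n\times\omega$. Lemma \ref{normal} and Proposition \ref{cmc} yield a sequence of nonempty finite subsets of the $A_n\times\omega$, and projection yields such a sequence for the $A_n$. Thus, \CMC\ holds.

Now let $A$ be a serial set. The finite part $X$ of its word lattice is regular, T$_1$ and $\sigma$-compact, by (E1) and Lemmas \ref{lattice} and \ref{compact}. So it is normal by Lemma \ref{sigma}. By (3), some continuous real function on $X$ separates $\emptyset$ from $\Dn\varepsilon$. By Proposition \ref{extract}, $A$ has a multipath.
\end{proof}

Together with \cite{FM}, this shows that Urysohn's Lemma is equivalent to the Baire Category Theorem for compact Hausdorff spaces. We have not determined the strength of Urysohn's Lemma restricted to {\em compact} Hausdorff spaces, except in the presence of \UT\ (Corollary \ref{comp}).

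\section{Spatiality of supercontinuous lattices}
\label{points}

A real function on the word lattice singles out finitely many branches at each step. A completely prime filter singles out exactly one.

\begin{proposition}
\label{path}
If the word lattice $L$ of $A$ has a completely prime filter, then $A$ has a path.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be such a filter. Call a word $u$ {\em marked} if $\Dn u\in\mathcal P$ and $b(u)\notin\mathcal P$. The empty word is marked. Let $u$ be marked. By \eqref{union}, some $\Dn u(a,k)$ belongs to $\mathcal P$. The element $a$ is unique: otherwise, by Lemma \ref{bottom}\,(3), the meet of two members of $\mathcal P$ would be contained in $b(u)$. For this $a$, take the least possible $k$. By Lemma \ref{bottom}\,(1), $u(a,k)$ is marked. Since $a$ and $k$ are determined by $u$, recursion produces an infinite sequence of letters whose first components form a path.
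\end{proof}

\begin{theorem}
\label{spatial}
In \ZF, the following statements are equivalent:
\begin{itemize}
\item[{\rm (1)}] \DC.
\item[{\rm (2)}] Every supercontinuous lattice is spatial.
\item[{\rm (3)}] Every supercontinuous lattice with more than one element has a completely prime filter.
\item[{\rm (4)}] Every supercontinuous lattice is isomorphic to the Scott topology of a continuous domain.
\item[{\rm (5)}] In every supercontinuous lattice, each element is a join of coprimes.
\end{itemize}
\end{theorem}

\begin{proof}
(1)$\,\Rightarrow\,$(2) is classical (cf.\ \cite{Ra}). The relation $\lhd$ interpolates, because $x$ is the join of the lower set $\{z:z\lhd z'\lhd x\mbox{ for some }z'\}$. Given $x\not\leq y$, take $z\lhd x$ with $z\not\leq y$. By \DC, there is a sequence with $x_0=x$ and $z\lhd x_{n+1}\lhd x_n$. Then $\bigcup_n\up x_n$ is a completely prime filter that contains $x$ but not $y$.

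(2)$\,\Rightarrow\,$(3) is clear, and (3)$\,\Rightarrow\,$(1) follows from Lemma \ref{lattice}\,(1) and Proposition \ref{path}.

(2)$\,\Leftrightarrow\,$(4) follows from (E2).

(2)$\,\Leftrightarrow\,$(5): A frame is spatial iff each element is a meet of primes, so it suffices to recall that supercontinuity is self-dual in \ZF. Indeed, $z\lhd x$ is equivalent to $x\not\leq\bigvee\{t:z\not\leq t\}$. Hence, a complete lattice is supercontinuous iff for $x\not\leq y$ there are $u,z$ such that $x\not\leq u$, $z\not\leq y$, and $\dn u\cup\up z$ is the whole lattice. This condition is self-dual.
\end{proof}

Thus, the questions in \cite{Ecore} and \cite{LT} have a negative answer, provided \ZF\ is consistent. We also obtain the exact strength of the spatiality theorem for continuous frames, in which the sufficiency part is known.

\begin{corollary}
In \ZF, all continuous frames are spatial iff both \UT\ and \DC\ hold.
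\end{corollary}

\begin{proof}
Suppose all continuous frames are spatial. Then \DC\ holds by Theorem \ref{spatial}. Moreover, the ideal lattice of a nontrivial Boolean algebra is a continuous frame, so it has a prime element, that is, a prime ideal. This gives \UT.

Conversely, let $x\not\leq y$ in a continuous frame. The argument for (1)$\,\Rightarrow\,$(2) above, with the way-below relation in place of $\lhd$, gives a Scott open filter that contains $x$ but not $y$. Under \UT, each element outside a Scott open filter of a frame lies below a prime element outside that filter \cite{BE}. Hence, $y\leq p$ and $x\not\leq p$ for some prime $p$.
\end{proof}

\section{A Hausdorff criterion}

We return to results that need no choice. A {\em web} around $x$ is a set that contains $x$ and, with each of its points $y$, a common lower bound of $x$ and $y$. In a {\em web space}, each point has a neighborhood base of webs around it. A domain is {\em meet-continuous} iff its Scott space is a web space (see \cite[Section 1]{Ecore}).

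By \cite[Theorem 5]{Ecore}, a domain $P$ is continuous iff it is meet-continuous, $\Lambda P$ is Hausdorff, and $\Lambda P$ is {\em $\curlywedge$-stable}, which means that all sets $\{x:y\in\inn_{\Sigma P}\up x\}$ are directed. Both this stability hypothesis and up-completeness become unnecessary when the Hausdorff property is required of all open subspaces.

\begin{theorem}
\label{haus}
A T$_0$-space is a core space iff it is a web space and each of its open subspaces has a Hausdorff weak patch space. In particular, a domain is continuous iff it is meet-continuous and each Scott open subset is Hausdorff in its own Lawson topology.
\end{theorem}

\begin{proof}
Core spaces are web spaces, and their open subspaces are core spaces. So necessity follows from (E1).

For sufficiency, note that in a web space, $\up(O\cap\dn z)$ is a neighborhood of $z$ whenever $O$ is open and $z\in O$, because it contains every web around $z$ inside $O$. Let $U$ be open and $y\in U$. We have to find $u\in U$ such that $\up u$ is a neighborhood of $y$. If $y$ is minimal in $U$, then $\up y=\up(U\cap\dn y)$ is such a neighborhood.

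Otherwise, take $x\in U$ with $x<y$. By hypothesis, $x$ and $y$ lie in disjoint sets $V\setminus\up F$ and $V'\setminus\up F'$, where $V,V'\subseteq U$ are open and $F,F'\subseteq U$ are finite. Put $O=V\cap V'$ and $H=F\cup F'$. Then $y\in O\subseteq\up H$. Choose $z\in O\cap\dn y$ such that the nonempty finite set $H\cap\dn z$ is as small as possible, and take $u\in H\cap\dn z$. By minimality, $u\leq z'$ for all $z'\in O\cap\dn z$. Hence $\up u$ contains $\up(O\cap\dn z)$. So it is a neighborhood of $z$, and therefore of $y$.

The last claim follows from (E2), since a Scott open subset of a domain is a domain whose Scott topology is the induced topology.
\end{proof}

The Hausdorff property of the whole Lawson space alone does not suffice; compare \cite{KLL} for Lawson topologies on meet-continuous domains.

\begin{example}
Let $M$ be the frame of open subsets of $\mathbb Q$, which is meet-continuous but not continuous. Form $P$ by adding to $M$ a new minimal point $c_x$ for each $x\in M$, where $c_x<y$ iff $y\in M$ and $y\not\leq x$. Each directed set with more than one element has a cofinal part in $M$. So $P$ is a domain, and an upper set is Scott open in $P$ iff its trace on $M$ is Scott open in $M$. The principal filters $M$ and $\up c_x$ are therefore Scott open, hence clopen in $\Lambda P$. They separate the points, so $\Lambda P$ is Hausdorff. The space $\Sigma P$ is a web space, since $\Sigma M$ is an open web subspace and each $\up c_x$ is open. But $P$ is not continuous, because $\Sigma M$ is not a core space.
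\end{example}

\end{document}
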